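# The Hausdorff spectrum of the Nottingham group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hausdorff dimensions of all closed subgroups of the Nottingham group, over every finite field. In characteristic $p$ they form the interval $[0,1/p]$ together with an explicit set of rationals whose only accumulation point is $1/p$. Using the Interval Theorem of Klopsch, Thillaisundaram and Zugadi-Reizabal, we deduce that every closed subgroup of dimension greater than $1/p$ is finitely generated. This threshold is sharp.

## 1. Introduction

Let $k$ be a finite field of characteristic $p$, and let $K=k((t))$, with valuation $v$. The Nottingham group $G$ consists of the continuous $k$-automorphisms $g$ of $K$ with
$$g(t)=t(1+x_g),\qquad x_g\in tk[[t]].$$
The *depth* of $g$ is $d(g)=v(x_g)$, and $c(g)$ denotes the leading coefficient of $x_g$. For a closed subgroup $H$ put
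$$A_n=A_n(H)=\{0\}\cup\{c(h):h\in H,\ d(h)=n\},\qquad \delta_N(H)=\frac1N\sum_{n=1}^N\frac{\log|A_n|}{\log|k|}.$$
Each $A_n$ is an additive subgroup of $k$. By [A, BS], the Hausdorff dimension of $H$ for the filtration $G_n=\{g:d(g)\ge n\}$ is $\operatorname{hdim}H=\liminf\delta_N(H)$. The set of these dimensions is the *Hausdorff spectrum* $\operatorname{hspec}G$.

**Previous results.** The problem of determining $\operatorname{hspec}G$ goes back to Barnea and Shalev. For $k=\mathbb F_p$ the following is known.

* Barnea and Shalev [BS, Theorem 1.6] proved for $p\ge5$ that the spectrum contains $\{1/s:s\ge1\}$ and is contained in $[0,3/p]\cup\{1/s:s\ge1\}$.
* Barnea and Klopsch [BK, Theorem 1.8] proved for odd $p$ that the dimensions of their *index subgroups* form the set $[0,1/p]\cup\{1/p+1/p^r:r\ge1\}\cup\{1/s:s\ge1\}$.
* Ershov's groups of fractional linear substitutions [E1] give the values $3/p$ and $3/(2p)$. He studied subgroups of positive dimension further in [E2].

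To my knowledge the spectrum had not been determined for any $k$. The main difficulty is the range $(1/p,2/p)$.

**New results.** Put
$$\Lambda_p=\Big\{\frac1p+\frac1{p^r}:r\ge1\Big\}\cup\Big\{\frac2p-\frac1{p^2},\ \frac3{2p},\ \frac3p\Big\}\cup\Big\{\frac1s:1\le s<p\Big\},$$
omitting $3/p$ when $p=2$.

**Theorem A.** *For every finite field $k$ of characteristic $p$,*
$$\operatorname{hspec}G=[0,1/p]\cup\Lambda_p.$$
*Moreover, if $\limsup\delta_N(H)>1/p$, then $|A_n(H)|$ is eventually periodic and $\delta_N(H)$ converges to a point of $\Lambda_p$.*

**Theorem B.** *Every closed subgroup of $G$ of dimension greater than $1/p$ is topologically finitely generated. Some closed subgroup of dimension $1/p$ is not.*

**Corollary C.** *For odd $p$, the spectrum is $[0,1/p]\cup\Lambda_p$ for every filtration of $G$ by open normal subgroups.*

The substance of Theorem A is that no other dimensions occur. The value $2/p-1/p^2$ is absent from the lists above when $p$ is odd. However, I could not consult the text of [E2], and I claim no priority for individual examples.

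**Approach.** The proof of Theorem B uses the following principle: an interval of dimensions appears whenever finitely many elements cannot force the dimension of a subgroup.

**Interval Theorem** [KTZ, Theorem 5.4]. *Let $H$ be a closed subgroup of a countably based pro-$p$ group with a filtration, and suppose $\xi=\operatorname{hdim}H>0$ is a proper limit. If $0\le\eta<\xi$ and every finitely generated closed subgroup of $H$ has dimension at most $\eta$, then the spectrum contains $(\eta,\xi]$.*

In the graded Lie algebra of $G$ this mechanism fills $[1/p,2/p]$. The degrees $\equiv-1\pmod p$, together with an arbitrary set of degrees divisible by $p$, span a subalgebra. So the graded Lie algebra cannot exclude any value in this range.

We show that the mechanism fails in the group. For this we introduce *tangent groups*, rescaled limits of $H$ that retain more than leading terms. They resemble Furstenberg's microsets. Once the gaps in the spectrum are established, the Interval Theorem, read backwards, gives Theorem B.

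## 2. Conventions

For a power $q$ of $p$, write $K^q=k((t^q))$. A prime denotes $d/dt$, and $\partial=t\,d/dt$. The Hasse derivatives in $t$ are $D^{[i]}$. Congruences of integers are modulo $p$ unless stated otherwise. We often use *successive approximation*: a closed additive subgroup of $K^q$ that realises every leading term $ct^{qj}$, $j\ge j_0$, contains $t^{qj_0}k[[t^q]]$.

For $g\in G$ and $y\in K$,
$$g(y)=y+x_g\partial y+O(t^{2d(g)}y).\tag{2.1}$$
If $g,h$ have depths $m\not\equiv n$, their commutator has depth $m+n$ and leading coefficient $\pm(n-m)c(g)c(h)$. Thus $\bigoplus A_nt^n$ is closed under the bracket $[x,y]=x\partial y-y\partial x$.

For a derivation $D$ of $K$ and $e\in K$, Jacobson's formula reads $(D+e)^p=D^p+e^p+D^{p-1}(e)$. Applied to $b^{-1}Db$, it gives
$$D^{p-1}\theta=-\theta^p\qquad\text{if }D^p=0\text{ and }\theta=D(b)/b.\tag{2.2}$$

Let $W(x_1,x_2,x_3)=\det(\partial^{i-1}x_j)$ be the Wronskian. It is nonzero exactly when the $x_j$ are independent over the field of constants $K^p$. We use the classical identity
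$$\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\,[x_{\pi1},[x_{\pi2},[x_{\pi3},y]]]=-2W(x_1,x_2,x_3)\,y.\tag{2.3}$$
It suffices to check this on monomials. There it says that the alternation of $(n-c)(n+c-b)(n+b+c-a)$ in $a,b,c$ is $-2(b-a)(c-a)(c-b)$.

## 3. All the listed values occur

In each example below, $\delta_N$ converges.

**(a) The interval** (the construction of [BK]). For $n=\sum n_ip^i$ in base $p$, put $\rho(n)=\sum n_ip^{-i-1}$. For $0\le\xi\le1/p$, the set $\{n:\rho(n)<\xi\}$ has density $\xi$ and consists of multiples of $p$. Let $Y_\xi$ be the space of series in $t^2k[[t]]$ supported on this set, and let $H_\xi=\{g:g(t)-t\in Y_\xi\}$.

Expand $(t+y^p)^n=\prod_i(t^{p^i}+y^{p^{i+1}})^{n_i}$. In each term other than $t^n$, look at the first factor that contributes a power of $y$. It lowers the corresponding digit of the exponent, and earlier digits are unchanged. So it lowers $\rho$. Hence $H_\xi$ preserves $Y_\xi$. It is therefore a closed subsemigroup of $G$, hence a subgroup, and its dimension is $\xi$.

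**(b)** The subgroup $\{g:x_g\in k[[t^s]]\}$ has dimension $1/s$.

**(c)** The subgroup $B_r=\{g:g(t)'\in K^{p^r}\}$ has $A_n=k$ if $n\equiv-1$ or $p^r\mid n$, and $A_n=0$ otherwise. Its dimension is $1/p+1/p^r$.

This covers $p=2$. In the remaining examples $p$ is odd.

**(d)** (Compare [E1].) Take the closure of the group of all $g$ for which $u=g(t)$ is fractional linear in $t$ over $K^p$. Its elements satisfy $2u'u'''=3(u'')^2$, which forces $d(g)\equiv0,\pm1$. The series $t+y$, $t(1+y)$ and $t/(1+yt)$, with $y=ct^{pj}$, realise all such large depths with all leading coefficients. So the dimension is $3/p$. Those with even depth are odd series, so the intersection with the group in (b) for $s=2$ has dimension $3/(2p)$.

**(e) The value $2/p-1/p^2$.** For $g\in B_1$ write $g(t)=\alpha^p+tb^p$, with $\alpha\in tk[[t]]$ and $b=b_g\in1+tk[[t]]$. Put $\theta=b'/b$ and
$$\Psi(g)=b^{-p}D^{[p]}(g(t))+\theta^{(p-2)}.$$
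Since $D^{[i]}(g(t))=0$ for $1<i<p$, the chain rule gives
$$D^{[p]}(gy)=b_g^{p^2}g(D^{[p]}y)+g(y')D^{[p]}(g(t)),\qquad \theta_{gh}=\theta_g+b_g^p\,g(\theta_h).$$
It follows, for each summand of $\Psi$ separately, that
$$\Psi(gh)=\Psi(g)+b_g^{p(p-1)}g(\Psi(h)).$$
So $E=\{g\in B_1:\Psi(g)=0\}$ is a closed subgroup.

Write $\theta=\sum_{i<p}\theta_i^pt^i$ and set $\kappa(b)=\theta_{p-2}$. By (2.2), $\theta_{p-1}=\theta$, so $\theta^{(p-2)}=\kappa(b)^p-t\theta^p$. The first summand of $\Psi$ is $(\alpha'/b)^p+t\theta^p$. Hence $E$ is defined by
$$\alpha'/b+\kappa(b)=0.\tag{3.1}$$
The map $\kappa$ turns products into sums. If $b=1+ct^n+\cdots$, then $p(v(\kappa(b))+1)-1\ge n$. If moreover $n=pj-1$, then $\kappa(b)=-c^{1/p}t^{j-1}+\cdots$.

Consequently, if the left side of (3.1) has valuation $j-1$, we can raise this valuation by multiplying $b$ by a suitable $1+ct^{pj-1}$. Iterating solves (3.1). Now $d(g)=\min\{pv(\alpha)-1,\ pv(b-1)\}$, and we obtain the following.

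* Starting from $(\alpha,b)=(ct^j,1)$ gives $A_{pj-1}(E)=k$.
* Starting from $(0,1+ct^n)$ with $n\not\equiv-1$ gives $A_{pn}(E)=k$, because all corrections have degree greater than $n$.
* If $n=pj-1$, then $A_{pn}(E)=0$. An element of depth $pn$ would have $v(\alpha')\ge n>j-1=v(\kappa(b))$.

Thus $\operatorname{hdim}E=1/p+(p-1)/p^2$.

It remains to prove the last assertion of Theorem A. **In §§4–8 we assume $\limsup\delta_N(H)>1/p$.** We may replace $H$ by an open subgroup.

## 4. Reduction to two residue classes

This step uses only the graded Lie ring, in the spirit of [BS]. Let $\Sigma$ be the set of monomials $ct^n$ with $0\ne c\in A_n$. Let $S$ be the set of residues modulo $p$ of degrees that occur infinitely often in $\Sigma$. After passing to an open subgroup, no other residues occur. We have $|S|\ge2$, and $S$ is closed under sums of distinct elements.

Suppose $Y\subseteq\Sigma$ and $yY\subseteq Y$ for some monomial $y$ of positive degree. As $k$ is finite, $Y$ agrees in large degrees with a set $\tilde Y\subseteq k^\times t^{\mathbb Z}$ satisfying $y\tilde Y=\tilde Y$. Since $\tilde Y/\langle y\rangle$ is finite, every monomial that maps $Y$ into itself lies in the stabiliser $Z\le k^\times t^{\mathbb Z}$ of $\tilde Y$.

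**Suppose $|S|\ge3$.** Then $p$ is odd. By (2.3), a product of three elements of $\Sigma$ with pairwise incongruent degrees maps $\Sigma$ into itself. Take $Y=\Sigma$. Then every product of three elements of $\tilde\Sigma$ with pairwise incongruent degrees lies in $Z$.

Hence the part of $\tilde\Sigma$ in each class of $S$ is a single coset of $Z_0=\{z\in Z:p\mid\deg z\}$. Since $A_n$ is additive, $(Z_0\cap k^\times)\cup\{0\}$ is a subfield of $k$. So $|A_n|$ is eventually periodic, and the dimension is $|S|/(ps)$ for an integer $s\ge1$.

If $Z\ne Z_0$, then $|S|=p$. Otherwise any three distinct elements of $S$ sum to zero, so $|S|=3$. The dimension is thus $1/s$ or $3/(ps)$. As it exceeds $1/p$, it lies in $\Lambda_p$.

**Suppose $|S|=2$.** Then $S=\{0,a\}$ with $a\not\equiv0$. Let $Y$ be the part of $\Sigma$ in class $a$. The part in class $0$ lies in $Z$.

The set $k_0=(Z\cap k^\times)\cup\{0\}$ is a subfield. Let $l=[k:k_0]$, and let $m\mathbb Z$ be the group of degrees of $Z$, so $p\mid m$. Class $0$ contributes at most $1/(lm)$ to $\limsup\delta_N$. The contribution of class $a$ is an integer multiple of $1/(lm)$, and so is $1/p$. Hence class $a$ contributes exactly $1/p$.

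We may therefore assume from now on:

> $(*)$ All depths in $H$ are $\equiv0$ or $a$. We have $A_n=k$ for all large $n\equiv a$. The depths divisible by $p$ have positive upper density.

## 5. Tangent groups

For an additive operator $X$ on $K$ put $\nu(X)=\inf_{y\ne0}(v(Xy)-v(y))$. Convergence of operators refers to $\nu$. Fix a nonprincipal ultrafilter on $\mathbb N$. Limits in $i$, and the phrase "almost all $i$", refer to it. A *scale* is a sequence $\mathbf n=(n_i)$ of multiples of $p$ that tends to infinity in the usual sense.

Let $b:H\to1+tk[[t]]$ satisfy $b_{gh}=b_g\,g(b_h)$. Then $h\mapsto\hat h=b_h\cdot h$ is an action of $H$ on $K$. Put
$$\gamma_h=b_h-1,\qquad X_h=x_h\partial+\gamma_h.$$
We have $\nu(X_h)=\min\{v(x_h),v(\gamma_h)\}$, and (2.1) gives $\nu(\hat h-1-X_h)\ge2\nu(X_h)$.

The *tangent group* $T_{\mathbf n}\subseteq K\partial+K$ is the set of all existing limits
$$X=\lim t^{-n_i}X_{h_i}=\lim t^{-n_i}(\hat h_i-1),\qquad h_i\in H.$$
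We say that $(h_i)$ *represents* $X$. By compactness the limit exists whenever $\nu(X_{h_i})-n_i$ is bounded below. For $f\in H$ put
$$\chi_{\mathbf n}(f)=\lim\,(f(t)/t)^{n_i}\in1+t^{pd(f)}k[[t^p]].$$

**Lemma 5.1.**

1. $T_{\mathbf n}$ is a closed additive group.
2. $[T_{\mathbf m},T_{\mathbf n}]\subseteq T_{\mathbf m+\mathbf n}$.
3. $H$ acts on $T_{\mathbf n}$ by $f*X=\chi_{\mathbf n}(f)\,\hat fX\hat f^{-1}$.
4. If $X$ lies in some tangent group and $\mathbf n$ is any scale, then $X\in T_{\mathbf m}$ for a scale $\mathbf m$ such that $\mathbf n-\mathbf m$ is also a scale.

*Proof.* (1) Products of representing sequences represent sums. Also, $X\in T_{\mathbf n}$ exactly when its distance from $\{t^{-n_i}X_h:h\in H\}$ tends to zero, and this is a closed condition.

(2) Use $ABA^{-1}B^{-1}-1=[A-1,B-1]A^{-1}B^{-1}$, and the fact that $K^p$ commutes with $K\partial+K$.

(3) Conjugate a representing sequence by $f$.

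(4) Extract a subsequence of a representing sequence that converges in the usual sense. Then repeat its terms so that their scale grows slowly enough. ∎

## 6. An invariant affine structure

**Proposition 6.1.** *Under $(*)$ there is $z\in K$ with $v(z)\equiv-a$ and $d(fz)/dz\in K^p$ for all $f\in H$.*

*Proof.* For $p=2$ take $z=t$. Let $p$ be odd, take $b=1$ in §5, and write $T_{\mathbf n}=L_{\mathbf n}\partial$. By $(*)$, nonzero elements of $L_{\mathbf n}$ have valuation $\equiv0$ or $a$, and every leading term of degree $\equiv a$ occurs.

Fix a scale $\mathbf n$ consisting of depths of elements of $H$. Then $L_{\mathbf n}$ contains an element $x_0$ of valuation $0$. Let $U$ be the $K^p$-span of $L_{\mathbf n}$, so $\dim U\ge2$. We claim that $\dim U=2$. Suppose instead that $\dim U\ge3$.

*Step 1: multipliers.* For a scale $\mathbf m$ let
$$M_{\mathbf m}=\{w\in K:wL_{\mathbf l}\subseteq L_{\mathbf l+\mathbf m}\text{ for all scales }\mathbf l\}.$$
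This is a closed additive group, stable under $w\mapsto\chi_{\mathbf m}(f)f(w)$. Also $M_{\mathbf m}M_{\mathbf m'}\subseteq M_{\mathbf m+\mathbf m'}$. By (2.3), Wronskians of elements of $L_{\mathbf n}$ lie in $M_{3\mathbf n}$.

A nonzero multiplier has valuation divisible by $p$. Otherwise its powers would produce tangent vectors in all $p\ge3$ residue classes.

In fact $M_{\mathbf m}\subseteq K^p$. For if $\partial w\ne0$ and $d(f)$ is large, then $\chi_{\mathbf m}(f)f(w)-w$ has valuation $d(f)+v(\partial w)$. This cannot be divisible by $p$ for both $d(f)\equiv0$ and $d(f)\equiv a$.

*Step 2: two valuations modulo $p^2$.* Let $Y$ be the set of elements of $L_{\mathbf n}$ of valuation $\equiv a$. Every element of $L_{\mathbf n}$ is a difference of two elements of $Y$, so $Y$ spans $U$.

Partition $Y$ by the line spanned in $U/K^px_0$, and also by valuation modulo $p^2$. The first partition has at least two parts, and the second has $p\ge3$ parts. So there are $x_1,x_2\in Y$ separated by both partitions. Choose $x_3\in Y$ in a third valuation class modulo $p^2$.

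Let $W_j$ be the Wronskian of $x_0,\dots,x_3$ with $x_j$ omitted. Then $W_3\ne0$. Expanding a determinant with a repeated row gives $\sum_j(-1)^jW_jx_j=0$, so two nonzero summands have equal valuation. The $v(x_j)$ are distinct modulo $p^2$. Hence two nonzero $W_j$ have different valuations modulo $p^2$.

One of them, say $w$, therefore satisfies $t^{3n_i}w=y_i^p$ with $p\nmid v(y_i)$, for almost all $i$.

*Step 3: many multipliers.* For $1\ne f\in H$,
$$\chi_{3\mathbf n}(f)f(w)/w=\lim\,(f(y_i)/y_i)^p=1+e\,c(f)^pt^{pd(f)}+\cdots,$$
where $e\in\mathbb F_p^\times$ is independent of $f$. So $M_{3\mathbf n}$ contains an element with the same leading term as $w\,c(f)^pt^{pd(f)}$.

Multiply $p$ such elements. For $p-1$ of them use fixed depths $\equiv0$ or $a$, and for the last use an arbitrary large depth $\equiv a$ and an arbitrary coefficient. This realises every leading term $ct^{pN}$ with $N$ large. Hence $M_{3p\mathbf n}\supseteq t^{pN_0}k[[t^p]]$ for some $N_0$.

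Every element of $U$ thus has a $(K^p)^\times$-multiple in $L_{(3p+1)\mathbf n}$. So the nonzero elements of $U$ have valuation $\equiv0$ or $a$. The projection of $U\subseteq\bigoplus_{j\bmod p}K^pt^j$ to $K^p\oplus K^pt^a$ is then injective, a contradiction. This proves the claim.

*Step 4: the coordinate.* The plane $U\partial$ is invariant under conjugation by $H$. So is the line spanned by its brackets. This line is $K^pD$, where $D=[x_0,x]\partial$ for any $x\in L_{\mathbf n}$ with $v(x)\equiv a$. Note that $\nu(D)\equiv a$.

Write $D^p=\lambda D$. As $D^p$ commutes with $D$, we have $\lambda\in K^p$. Take $f\in H$ of depth $d\equiv0$, and write $fDf^{-1}=\mu D$ with $\mu\in K^p$. By (2.1), $v(\mu-1)=d$, because $a\not\equiv0$. If $\lambda\ne0$, then
$$\mu^{p-1}=f(\lambda)/\lambda=1+O(t^{pd}),$$
which is impossible. So $D^p=0$.

Thus $D$ is a nilpotent $K^p$-linear map with kernel $K^p$, and $Dz=1$ for some $z$. Delete from $z$ the terms with exponent divisible by $p$. Then $v(z)=-\nu(D)\equiv-a$, and $D(fz)=f((f^{-1}Df)z)\in K^p$ for all $f\in H$. ∎

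## 7. The depths divisible by $p$

For $z$ with $v(z)\equiv-a$, put $D=d/dz$ and $\beta_f=D(fz)$. Then $D^p=0$ and $Df=\beta_ffD$. Also $v(Dy)\ge v(y)-v(z)$, with equality exactly when $p\nmid v(y)$. If $f$ has depth $d$, then
$$\beta_f=1+(v(z)+d)\,c(f)\,t^d+O(t^{d+1}).\tag{7.1}$$

Suppose $\beta_f\in K^{p^r}$ for all $f$ in an open subgroup of $H$. By (7.1), all large depths divisible by $p$ are then divisible by $p^r$. So $(*)$ bounds $r$.

Choose $z$ and the open subgroup with $r$ **maximal**, and rename this subgroup $H$. By Proposition 6.1, $r\ge1$. If $p=2$ and $r=1$, choose $z=t$. Put
$$q=p^r,\qquad b_f=\beta_f^{1/q},\qquad\gamma_f=b_f-1,\qquad\theta_f=D(b_f)/b_f,\qquad\Gamma_m=\{c\in k:c^q\in A_{qm}\}.$$
Our task is to determine $\Gamma_m$ for large $m$. From now on, tangent groups are formed with this cocycle $b$. By (7.1),
$$d(f)\le q\,v(\gamma_f).\tag{7.2}$$
If $p\mid d(f)$, equality holds and $\gamma_f$ has leading coefficient $v(z)c(f)^{1/q}$.

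### 7.1. Four lemmas

**Lemma 7.1.**

1. If $y\in K^\times$, $\lambda\in\mathbb Z$ and $\beta_f^\lambda f(y)=y$ for all $f\in H$, then $\lambda=0$ and $y\in k$.
2. No $e\in K$ satisfies $e=\beta_ff(e)+\theta_f$ for all $f\in H$.

*Proof.* (1) By (7.1), $\lambda(v(z)+d)+v(y)\equiv0$ for every depth $d$ in $H$. Two residues $d$ occur, so $p\mid\lambda$. The element $D(y)/y$ satisfies the same equation with exponent $1$, so it is zero. Thus $y\in K^p$. Take $p$th roots and repeat indefinitely.

(2) Suppose $e$ exists. By (2.2), $y=e^p+D^{p-1}e$ satisfies $\beta_f^pf(y)=y$. So $y=0$ by (1). Jacobson's formula gives $(D-e)^p=0$, hence $Du=eu$ for some $u\ne0$.

The equation for $e$ now says that $b_ff(u)/u\in K^p$. For $\tilde z=u^qz$ we get $d(f\tilde z)/d\tilde z=(b_ff(u)/u)^q\in K^{pq}$. This contradicts the maximality of $r$. ∎

**Lemma 7.2.** *There is $C$ such that, for all $n\ge C$ with $n\equiv a$ and all $c\in k^\times$, some $h\in H$ has $d(h)=n$, $c(h)=c$ and $v(\gamma_h)\ge n-C$.*

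*Proof.* Let $A_n=k$ for all $n\ge n_0$ with $n\equiv a$. Fix $f\in H$ of depth $\ell\equiv0$, and put $C=n_0+\ell$. The required elements exist trivially for $n_0\le n<C$.

If $h$ works for $n$, then $g=fhf^{-1}h^{-1}$ has depth $n+\ell$ and $c(g)=\pm a\,c(f)c(h)$. From $fh=ghf$ we obtain
$$b_g=\frac{f(b_h)}{b_h}\cdot\frac{b_f}{h(b_f)}\cdot\frac{b_{hf}}{g(b_{hf})}.$$
The three factors are congruent to $1$ modulo $t^{n-C+\ell}$, $t^n$ and $t^{n+\ell}$ respectively. So $v(\gamma_g)\ge n+\ell-C$, and induction applies. ∎

Let $P_{\mathbf n}=T_{\mathbf n}\cap K$ be the group of multiplication operators in $T_{\mathbf n}$.

**Lemma 7.3.**

1. $T_{\mathbf n}\subseteq K^pD+K$. There is a constant $C_1$ such that, for every scale, every $\varepsilon\in K^p$ has a *bounded lift* $\varepsilon D+\gamma\in T_{\mathbf n}$ with $v(\gamma)\ge v(\varepsilon)-C_1$.
2. A monomial $ct^j$ is the leading term of an element of $P_{\mathbf n}$ if and only if $c\in\Gamma_{n_i+j}$ for almost all $i$.

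*Proof.* (1) If $(h_i)$ represents $\varepsilon D+\gamma$, then $\varepsilon=\lim t^{-n_i}(h_iz-z)$. Hence $D\varepsilon=\lim t^{-n_i}\gamma_{h_i}^q=0$. Lemma 7.2 gives bounded lifts of elements of $K^p$ with any prescribed leading term. Successive approximation gives the rest.

(2) Suppose $c\in\Gamma_{n_i+j}$ for almost all $i$. Choose $h_i$ of depth $q(n_i+j)$ with $\gamma_{h_i}=ct^{n_i+j}+\cdots$. This sequence represents the required element.

Conversely, let $(h_i)$ represent $ct^j+\cdots\in P_{\mathbf n}$. For almost all $i$, the element $h=h_i$ has $\gamma_h=ct^m+\cdots$ and $d(h)>m+C$, where $m=n_i+j$. While $d(h)\equiv a$, multiply $h$ by an element from Lemma 7.2 to increase its depth. This does not change the leading term of $\gamma_h$. By (7.2) the process stops, necessarily at depth $qm$. Hence $c\in\Gamma_m$. ∎

Any sequence of integers tending to infinity in one residue class has the form $n_i+j$. So by part (2), *a description of leading terms that holds in $P_{\mathbf n}$ for every scale holds for $\Gamma_m$ for all large $m$*. It is enough to use scales divisible by any fixed power of $p$. We use this transfer without further comment.

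We have $\hat fD\hat f^{-1}=\beta_f^{-1}(D-\theta_f)$. Writing $\chi=\chi_{\mathbf n}(f)$, we get $f*(\varepsilon D+\gamma)=\tilde\varepsilon D+\tilde\gamma$, where
$$\tilde\varepsilon=\chi\beta_f^{-1}f(\varepsilon),\qquad\tilde\gamma=\chi f(\gamma)-\tilde\varepsilon\theta_f.\tag{7.3}$$
By (2.2),
$$D^{p-1}\tilde\gamma=\chi\beta_f^{p-1}f(D^{p-1}\gamma)+\tilde\varepsilon\theta_f^p.\tag{7.4}$$

**Lemma 7.4.** *There is no $w\in K^p$ such that $D^{p-1}\gamma=w\varepsilon$ for every element $\varepsilon D+\gamma$ of every tangent group.*

*Proof.* Otherwise (7.4) gives $w=\beta_f^pf(w)+\theta_f^p$. Taking $p$th roots contradicts Lemma 7.1(2). ∎

### 7.2. The main argument

Let $P$ be the union of all $P_{\mathbf n}$. For $y\in P$ we have $[\varepsilon D+\gamma,y]=\varepsilon\,D(y)$. By Lemmas 5.1(2), 5.1(4) and 7.3(1), the $K^p$-span $V$ of $D(P)$ lies in *every* $P_{\mathbf n}$. In particular $V$ is $D$-stable.

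The $D$-stable $K^p$-subspaces of $K$ are the spaces $V_j=\ker D^j=\bigoplus_{s<j}K^pz^s$. Since $V\subseteq D(K)$, we have $V=V_j$ for some $0\le j\le p-1$. Thus
$$V_j\subseteq P_{\mathbf n}\subseteq V_{j+1}\quad\text{for all }\mathbf n,\qquad P\not\subseteq V_j\quad\text{if }j\ge1.\tag{7.5}$$

**We have $j\ge p-2$.** For any two tangent vectors,
$$[\varepsilon D+\gamma,\ \varepsilon_1D+\gamma_1]=\varepsilon D(\gamma_1)-\varepsilon_1D(\gamma)\in P.\tag{7.6}$$
If $j\le p-3$, this element is killed by $D^{p-2}$. Fixing the second vector with $\varepsilon_1=1$ then contradicts Lemma 7.4.

So $j\ge1$ unless $p=2$. We treat the case $p=2$, $j=0$ in §8, and assume here that $j\ge1$.

Consider large $m\equiv s\,v(z)$, where $0\le s<p$. By (7.5), $\Gamma_m=k$ if $s<j$, and $\Gamma_m=0$ if $s>j$. Moreover, some $P_{\mathbf n}$ contains a nonzero element of $K^pz^j$. So $\Gamma_m\ne0$ for infinitely many $m\equiv j\,v(z)$, and these $m$ are prime to $p$.

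**Case $r=1$.** Let $y\in P_{\mathbf n}$ with $p\nmid v(y)$. Then $f*y-y$ has the same leading term as $v(y)c(f)t^{d(f)}y$. Hence, for each fixed $d$,
$$A_d\Gamma_m\subseteq\Gamma_{m+d}\quad\text{for all large }m\text{ prime to }p.$$
Choose $d_1=pm_1$ with $p\nmid m_1$ and $A_{d_1}\ne0$. Choose a large power $d_2$ of $p$, so that $A_{d_2}=k$. Since $\gcd(d_1,d_2)=p$, we obtain $\Gamma_m=k$ for all large $m\equiv j\,v(z)$. Therefore
$$\lim\delta_N(H)=\frac1p+\frac{j+1}{p^2}\in\Big\{\frac2p-\frac1{p^2},\ \frac2p\Big\}.$$

**Case $r\ge2$.** Choose $f\in H$ of depth $qm$, with $m$ large and prime to $p$. Then $v(\theta_f)=m-v(z)$. Let $X\in T_{\mathbf n}$ be a bounded lift of a nonzero $\varepsilon\in K^p$.

In (7.3) we have $\tilde\varepsilon-\varepsilon=O(\varepsilon t^{qm})$. Subtract from $f*X-X$ a bounded lift of $\tilde\varepsilon-\varepsilon$. This gives $y\in P_{\mathbf n}$ with
$$y=-\varepsilon\theta_f+O(\varepsilon t^{qm-C_2}),\qquad D^{p-1}y=\varepsilon\theta_f^p+O(\varepsilon t^{qm-C_2}),$$
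where $C_2$ is independent of $\varepsilon$, $m$ and $\mathbf n$. As $q>p$ and $m$ is large, $D^{p-1}y$ has the same leading term as $\varepsilon\theta_f^p$.

In particular $D^{p-1}y\ne0$, so $j=p-1$. Subtracting an element of $V_{p-1}$ shows that $z^{p-1}D^{p-1}y\in P_{\mathbf n}$. Since $\varepsilon$ is arbitrary, every leading term occurs in every $P_{\mathbf n}$. So $\Gamma_m=k$ for all large $m$, and
$$\lim\delta_N(H)=\frac1p+\frac1{p^r}.$$

In both cases $|A_n|$ is eventually periodic. This proves Theorem A for odd $p$.

## 8. The remaining case in characteristic two

Now $p=2$ and $P\subseteq K^2$. For a scale $\mathbf n$ and $\eta\in K$ define
$$\varphi_{\mathbf n}(\eta)=(D\gamma)^{1/2},\qquad\text{where }\eta^2D+\gamma\in T_{\mathbf n}.$$
This is well defined and additive. By Lemma 7.3(1), $\nu(\varphi_{\mathbf n})>-\infty$. With $\sigma=\chi_{\mathbf n}(f)^{1/2}$, equation (7.4) becomes
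$$\varphi_{\mathbf n}(\tilde\eta)=\sigma\beta_f^{1/2}f(\varphi_{\mathbf n}\eta)+\tilde\eta\,\theta_f,\qquad\tilde\eta=\sigma\beta_f^{-1/2}f(\eta).\tag{8.1}$$

**Step 1: $r=1$.** Take $n_i=2^i$, so that $\sigma=1$, and put $e=\varphi_{\mathbf n}(1)$. Let $(h_i)$ represent any $\varepsilon D+\gamma\in T_{\mathbf m}$.

If $r\ge2$, then $\beta_{h_i}^{1/2}=1+o(t^{m_i})$. So (8.1) with $\eta=1$ gives $\theta_{h_i}=h_i(e)-e+o(t^{m_i})$. Dividing by $t^{m_i}$ and passing to the limit gives $D\gamma=\varepsilon\,De$. Since $De\in K^2$, this contradicts Lemma 7.4.

Hence $r=1$, $z=t$ and $\beta_f=b_f^2$.

**Step 2: $\varphi_{\mathbf n}=D$ whenever $4\mid\mathbf n$.** Put $\psi=\varphi_{\mathbf n}+D$. As $\sigma\in K^2$, (8.1) gives
$$\psi(\sigma b_f^{-1}f(\eta))=\sigma b_f\,f(\psi\eta).\tag{8.2}$$
Let $F$ be the set of elements of $K$ that commute with $\psi$ as operators. It is a closed subfield, and it is $H$-invariant by (8.2).

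Let $(h_i)$ represent $y\in P_{\mathbf m}$. For $f=h_i$, both operators $\sigma b_f^{\pm1}f$ have the form $1+t^{m_i}(y+o(1))$. Hence
$$\lim t^{-m_i}\psi(t^{m_i}y\eta)=y\,\psi(\eta).$$
For nonzero $y,y_1\in P_{\mathbf m}$ it follows that $y\psi(y_1\eta)=y_1\psi(y\eta)$. Thus $y_1/y\in F$.

The set $\{m:\Gamma_m\ne0\}$ has positive upper density, and its large members are even. So some fixed positive difference occurs in it infinitely often. By Lemma 7.3(2) we can therefore choose $\mathbf m,y,y_1$ with $v(y)\ne v(y_1)$. Hence $F\not\subseteq k$.

Let $Q$ be the largest power of $2$ with $F\subseteq K^Q$. The closed $H$-invariant field $F^{1/Q}$ contains some $u$ with $\partial u\ne0$. For $d(f)$ large, $f(u)-u$ has the leading term of $c(f)t^{d(f)}\partial u$. By $(*)$, quotients of such elements realise every leading term. So $F=K^Q$.

Thus $\psi$ is $K^Q$-linear, and is therefore a $K$-linear combination of the $D^{[s]}$ with $s<Q$. Suppose $\psi\ne0$, with top term $wD^{[l]}$. Comparing top-order terms in (8.2) by the chain rule gives $\beta_f^{1-l}f(w)=w$. By Lemma 7.1(1), $l=1$ and $w\in k$.

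So $\psi=w(D+e)$ for some $e\in K$. Now (8.2) with $\eta=1$ gives $e=\beta_ff(e)+\theta_f$, contradicting Lemma 7.1(2). Hence $\psi=0$.

**Step 3: two possibilities.** Apply (7.6) with $\varepsilon=\eta^2$ and $\varepsilon_1=1$, at two scales divisible by $4$. By Step 2 the result is $(\eta')^2$, which ranges over $K^4$. Every scale divisible by $4$ is a sum of two such scales. So
$$K^4\subseteq P_{\mathbf n}\subseteq K^2\qquad\text{whenever }4\mid\mathbf n.$$
For large $m$, therefore, $\Gamma_m=k$ if $4\mid m$, and $\Gamma_m=0$ if $m$ is odd. If also $\Gamma_m=0$ for all large $m\equiv2\pmod4$, then $\lim\delta_N(H)=5/8\in\Lambda_2$.

Otherwise there is a scale $\mathbf n$, divisible by $8$, with $P_{\mathbf n}\ne K^4$. Write
$$P_{\mathbf n}=K^4\oplus\{t^2\zeta^4:\zeta\in Z\},$$
where $Z\ne0$ is an additive subgroup of $K$. We have $f(t)^2\in K^4+b_f^4t^2$. So by (7.3), $Z$ is stable under the operators $\tau_fb_ff$, where $\tau_f=\chi_{\mathbf n}(f)^{1/4}\in K^2$.

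If $Z\subseteq K^2\zeta$ with $0\neq\zeta\in Z$, then $e=\zeta'/\zeta$ contradicts Lemma 7.1(2). So $Z$ spans $K$ over $K^2$. Also $K^2=K^4+K^4y$ for any $y\in P_{\mathbf n}\setminus K^4$. Hence every $x\in K$ is a finite sum of products $y_1y_2\zeta$ with $y_1,y_2\in P_{\mathbf n}$ and $\zeta\in Z$.

If $(h_i)$ represents $y\in P_{\mathbf n}$, the operators $\tau_{h_i}b_{h_i}h_i-1=t^{n_i}(y+o(1))$ preserve $Z$. So for every $x\in K$, the group $Z$ contains elements $t^{2n_i}(x+o(1))$. In particular $Z$ has valuations of both parities. Thus $\Gamma_m\ne0$ infinitely often in each of the classes $2$ and $6$ modulo $8$.

Finally, take any scale divisible by $4$ and $y\in P_{\mathbf n}$ with $v(y)\equiv2\pmod4$. As $y$ is a square, $f*y-y$ has the leading term of $c(f)^2t^{2d(f)}y$. So for fixed $d$ and $c\in A_d$,
$$c^2\Gamma_m\subseteq\Gamma_{m+2d}\quad\text{for all large }m\equiv2\pmod4.$$
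Choose $d_1\equiv4\pmod8$ with $A_{d_1}\ne0$, and a large power $d_2$ of $2$, so that $A_{d_2}=k$. Since $\gcd(2d_1,2d_2)=8$, we get $\Gamma_m=k$ for all large even $m$. Then $\lim\delta_N(H)=3/4\in\Lambda_2$.

In both cases $|A_n|$ is eventually periodic. This completes the proof of Theorem A. ∎

## 9. Finite generation and other filtrations

*Proof of Theorem B.* Let $\xi=\operatorname{hdim}H>1/p$. By Theorem A, $\xi$ is a proper limit, and some interval $(\eta,\xi)$ with $1/p<\eta<\xi$ misses the spectrum. By the Interval Theorem, some finitely generated closed subgroup $L\le H$ has dimension greater than $\eta$. So $\operatorname{hdim}L=\xi$.

The sequences $\log|A_n(L)|\le\log|A_n(H)|$ are eventually periodic and have the same mean. Hence they agree for large $n$. So $L$ is open in $H$, and $H$ is finitely generated.

For sharpness, the group $H_{1/p}$ of §3(a) is the closure of the union of the chain of proper closed subgroups $H_\xi$, $\xi<1/p$. If it were finitely generated, its Frattini subgroup would be open. Some $H_\xi$ would then map onto the Frattini quotient, and so would equal $H_{1/p}$, a contradiction. ∎

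*Proof of Corollary C.* Let $R\ne1$ be a closed normal subgroup of $G$, and let $n$ be the least depth of an element of $R$. Commutation with $G$ gives $A_{n+j}(R)=k$ whenever $j\ge1$ and $j\not\equiv n$.

If $j\equiv n$ and $j\ge3$, choose $i\in\{1,2\}$ with $i\not\equiv n$. As $p$ is odd, $j-i\not\equiv n+i$, so again $A_{n+j}(R)=k$. Thus $G_{n+3}\le R\le G_n$.

For any filtration, the dimension of $H$ is therefore the lower limit of $\delta_N(H)$ along some sequence $N\to\infty$. By Theorem A it lies in $[0,1/p]\cup\Lambda_p$. All these values occur, because $\delta_N$ converges for the examples in §3. ∎

## References

[A] A. G. Abercrombie, Subgroups and subrings of profinite rings, *Math. Proc. Cambridge Philos. Soc.* 116 (1994), 209–222.

[BK] Y. Barnea and B. Klopsch, Index-subgroups of the Nottingham group, *Adv. Math.* 180 (2003), 187–221.

[BS] Y. Barnea and A. Shalev, Hausdorff dimension, pro-$p$ groups, and Kac–Moody algebras, *Trans. Amer. Math. Soc.* 349 (1997), 5073–5091.

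[E1] M. Ershov, New just-infinite pro-$p$ groups of finite width and subgroups of the Nottingham group, *J. Algebra* 275 (2004), 419–449.

[E2] M. Ershov, On subgroups of the Nottingham group of positive Hausdorff dimension, *Comm. Algebra* 35 (2007), 193–206.

[KTZ] B. Klopsch, A. Thillaisundaram and A. Zugadi-Reizabal, Hausdorff dimensions in $p$-adic analytic groups, *Israel J. Math.* 231 (2019), 1–23; arXiv:1702.06789.
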